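\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hG}{\widehat{\Gamma}}

\title{Tail-optimal scheduling for the M/G/1 queue\\
with general light-tailed job sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest response time tail constant that scheduling
can achieve in the M/G/1 queue, for an arbitrary light-tailed job size
distribution and an arbitrary stable load. Job sizes may be known,
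unknown, or known only through a label. Earlier solutions assume a
class~I distribution and depend on a root of the Cram\'er--Lundberg
equation. We need no root. Without any regularity assumption, we show
that no policy improves on the tail of an explicit boost policy by a
constant factor. When the job size tail is in $\cL^{(\alpha)}$ we obtain
the exact asymptotics of the optimal tail at every load, and the share of
it which is due to a single very large job. For convolution equivalent
sizes at low load, we show that the optimal constant cannot be attained
online without preemption, contrary to what happens in class~I.
\end{abstract}

\section{Introduction}\label{s1}

Let jobs arrive at a server of unit speed according to a Poisson process
of rate $\lambda$, and let their sizes be independent copies of a random
variable $S>0$, with $\rho=\lambda ES<1$. A \emph{scheduling policy}
$\pi$ decides how the server divides its effort among the jobs present.
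The stationary \emph{response time} $T_\pi$ is the time a typical job
spends in the system. We write $W$ for the stationary workload of a
server which never idles while work is waiting, and take $W$ independent
of $S$. Under first-come first-served (FCFS) the response time is $W+S$.

We ask how small $P(T_\pi>t)$ can be made as $t\to\infty$. Our standing
assumption is that the sizes are \emph{light-tailed}, that is,
\begin{equation}\label{light}
M(\theta)=Ee^{\theta S}<\infty\qquad\text{for some }\theta>0.
\end{equation}
The function $\lambda(M(\theta)-1)/\theta$ starts from $\rho$, is
strictly increasing where finite, and eventually exceeds $1$. Hence we
may define
\begin{equation}\label{gamma}
\gamma=\sup\{\theta>0:\lambda(M(\theta)-1)\le\theta\}\in(0,\infty),
\qquad
\varphi=\frac{\lambda(M(\gamma)-1)}{\gamma}\in(0,1].
\end{equation}
The number $\gamma$ is the exponential decay rate of the tail of $W$. The
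\emph{Cram\'er--Lundberg equation} $\lambda(M(\theta)-1)=\theta$ has a
positive root if and only if $\varphi=1$.

Light-tailed distributions are customarily divided into two classes
\cite{ACW,AW}. Let $\alpha\le\infty$ be the abscissa of convergence of
$M$. In \emph{class I}, $M(\theta)\to\infty$ as $\theta\uparrow\alpha$.
Then $\varphi=1$, $\gamma<\alpha$ and $P(W>t)\sim Ce^{-\gamma t}$. FCFS
has the best possible decay rate \cite{SR,BZ}, so what is left to
optimize is the constant in front of $e^{-\gamma t}$. This problem,
known as strong tail optimality, was raised by Boxma and Zwart
\cite{BZ}. Wierman and Zwart \cite{WZ} conjectured that FCFS solves it,
and Grosof, Yang, Scully and Harchol-Balter \cite{GYSH} disproved their
conjecture. For known sizes, Yu and Scully \cite{YS} found the optimal
constant. It is attained by their policy \emph{$\gamma$-Boost}, which
treats a job of size $s$ as if it had arrived earlier by the amount
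\begin{equation}\label{known}
\beta_0(s)=\frac1\gamma\log\frac1{1-e^{-\gamma s}}.
\end{equation}
Its preemptive and nonpreemptive versions have the same constant. For
unknown sizes, Harlev, Yu and Scully \cite{HYS} showed that a Gittins
policy with a negative discount rate is optimal.

These results leave out \emph{class II}, where $M(\alpha)<\infty$. It
contains the inverse Gaussian and tempered stable distributions, and all
distributions with tails asymptotic to $Ct^{-p}e^{-\alpha t}$, $p>1$. In
class II there is a threshold
\[
\lambda_c=\frac{\alpha}{M(\alpha)-1}<\frac1{ES}.
\]
For $\lambda>\lambda_c$ the workload behaves as in class I. For
$\lambda\le\lambda_c$ we have $\gamma=\alpha$ and
$\varphi=\lambda/\lambda_c$. For instance, if $S$ is inverse Gaussian
with mean $1$ and variance $v$, then $\lambda_c=1/(2v(e^{1/v}-1))$, which
approaches $1/2$ as $v$ grows. So the root can be missing for almost half
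of all stable loads.

Two things change when $\varphi<1$. First, the class I proofs recover the
tail constant as the limit of $(1-\theta/\gamma)Ee^{\theta T_\pi}$ as
$\theta\uparrow\gamma$. Now $Ee^{\gamma(W+S)}<\infty$, so this limit is
zero for FCFS and for every policy which competes with it. Second, long
delays have a different cause. In class I a large workload is built up
gradually by many jobs. For convolution equivalent sizes with
$\varphi<1$ it comes from one job, surrounded by exponentially tilted
traffic; see Kl\"uppelberg, Kyprianou and Maller \cite{KKM} and the path
decomposition of Griffin and Maller \cite{GM}. With regularly varying
sizes the remedy for one huge job is to let the others pass it
\cite{BZ,WZ}. Here that would multiply its response time by
$1/(1-\rho)$ and spoil the decay rate.

We solve the problem under (\ref{light}) alone. Response times are
measured against $P(W>t)$ instead of $e^{-\gamma t}$, and on this scale
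one formula gives the optimal constant in all cases. The optimal policy
is a preemptive boost policy. When the tail of $W$ is regular, a fraction
$1-\varphi$ of its long response times belong to jobs which are
themselves very large, and the rest to ordinary jobs caught in a backlog.
The lower bound comes from an inequality for overdue work which holds for
every policy and at every level, and so does not depend on how a backlog
arises.

\section{Policies and notation}\label{s2}

Job $j$ has an arrival time $a_j\in\R$, a size $S_j$ and a \emph{label}
$\ell_j$ in a standard Borel space. The pairs $(\ell_j,S_j)$ are
independent copies of $(\ell,S)$, independent of the arrival times. The
label is what the scheduler is told about the size. Thus $\ell=S$ means
known sizes, a constant $\ell$ means unknown sizes, and job types or noisy
predictions lie in between. We write $P_\ell$ and $E_\ell$ for
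conditioning on $\ell$. The \emph{age} of a job is the service it has
received, and the job leaves when its age reaches its size.

A \emph{policy} is a measurable rule, commuting with time shifts, which
assigns service to jobs after their arrival, at total rate at most one.
It may preempt, share the server, idle, and use an independent stationary
source of randomness. To describe a typical job, add to the input a
\emph{tagged job} which arrives at time $0$ with an independent mark
$(\ell,S)$. Let $\omega$ denote the rest of the input together with the
auxiliary randomness. Our only restriction on information is that the
service given to a job before it leaves depends on its size only through
its label. Precisely, there is a measurable function
$\sigma(z)=\sigma(z,\ell,\omega)\in[0,\infty]$, $z>0$, with $\sigma(z)-z$
nonnegative and nondecreasing, such that a.s.
\begin{equation}\label{adm}
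\text{the tagged job first reaches age $z$ at time $\sigma(z)$,}
\qquad 0<z\le S.
\end{equation}
Then $T_\pi=\sigma(S)$. Knowledge of future arrivals is allowed, and when
$\ell=S$ condition (\ref{adm}) is no restriction at all.

Let $W(u)$ be the workload at time $u$ of a nonidling server fed by the
input without the tagged job. It has the law of $W$, and no policy has
less unfinished work at time $u$. By the Pollaczek--Khinchine formula
\cite[Chapter VIII]{A}, $W$ is a geometric sum of variables with density
$P(S>r)/ES$. In particular
\begin{gather}
P(W=0)=1-\rho,\qquad P(W\in\mathrm{d}v)=\lambda P(W\le v<W+S)\dd v,
\quad v>0,\label{dens}\\
P(W>t)=\lambda\int_0^\infty P(W>t-r)P(S>r)\dd r,\qquad t\ge0,\label{ren}
\end{gather}
and $Ee^{\theta W}$ is finite for $\theta<\gamma$ and infinite for
$\theta>\gamma$.

We next define the boost. Fix a label with $E_\ell e^{\gamma S}<\infty$,
as holds a.s., and let $\bar s\le\infty$ be the essential supremum of $S$
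under $P_\ell$. Put
\[
X(z)=E_\ell e^{\gamma(S\wedge z)}-1
=\int_0^z\gamma e^{\gamma r}P_\ell(S>r)\dd r,
\qquad Y(z)=E_\ell[e^{\gamma S};S\le z].
\]
The function $X$ is a continuous increasing bijection of $[0,\bar s]$
onto $[0,\bar\xi]$, where $\bar\xi=E_\ell e^{\gamma S}-1$. Define
$\Gamma$ on $[0,\bar\xi]$ by $\Gamma(X(z))=Y(z)$, and let $\hG$ be its
least concave majorant. Since $\Gamma$ is upper semicontinuous, $\hG$ is
continuous, agrees with $\Gamma$ at both endpoints, and is affine on each
component of the open set $\{\hG>\Gamma\}$. Also
$\Gamma(\bar\xi)-\Gamma(\xi)\ge\bar\xi-\xi$, so all slopes of $\hG$ are at
least $1$. The \emph{boost} at age $z$ is
\begin{equation}\label{beta}
\beta(z)=\beta(\ell,z)=\frac1\gamma\log\hG'_+(X(z)),\qquad 0<z<\bar s,
\end{equation}
with $\beta(z)=0$ for $z\ge\bar s$. It is jointly measurable, finite,
nonnegative and nonincreasing in $z$. For known sizes
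$\beta(z)=\beta_0(S)$ for $z<S$. In general $e^{\gamma\beta}$ is the
running minimum of a Gittins index with negative discounting. The use of
such an index is due to \cite{HYS}, and the role of the running minimum
goes back to Weber \cite{We}. We will prove all the properties we need.
Set
\[
B=\beta(S-),\qquad S(y)=\bigl|\{z\in(0,S):\beta(z)\ge y\}\bigr|,
\quad y>0,
\]
where $|\cdot|$ is Lebesgue measure, and define $S_j(y)$ in the same way
for job $j$.

The \emph{boost policy} gives the work of job $j$ at age $z$ the
\emph{due date} $a_j-\beta(\ell_j,z)$, and serves the work present in
order of due date, with preemption. Formally, the unfinished work is a
finite measure on the axis of due dates, and the server removes mass from
its left end at unit rate. Almost surely each atom belongs to a single
job. Jobs whose due dates move continuously share the server so as to
keep their current due dates equal. The rule uses only arrival times,
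labels and ages of the jobs present, so it satisfies (\ref{adm}). We
denote its response time by $T_*$. For known sizes it is preemptive
$\gamma$-Boost.

For $\alpha>0$ we write $Q\in\cL^{(\alpha)}$ if the random variable $Q$
is unbounded above and $P(Q>t+s)/P(Q>t)\to e^{-\alpha s}$ as
$t\to\infty$, for all $s\in\R$. In that case Potter's bounds
\cite[Theorem 1.5.6]{BGT}, in the exponential form of
\cite[Section 4]{GM}, give for each $\delta>0$ a constant $C$ with
\begin{equation}\label{potter}
P(Q>t+s)\le Ce^{-\alpha s+\delta|s|}P(Q>t),\qquad t\ge1,\ s\in\R.
\end{equation}
(The range $s<1-t$ follows from the case $s=1-t$.) The size $S$ is
\emph{convolution equivalent}, $S\in\cS^{(\alpha)}$, if
$S\in\cL^{(\alpha)}$, $M(\alpha)<\infty$ and
$P(S+S'>t)\sim2M(\alpha)P(S>t)$ for an independent copy $S'$. If
$S\in\cS^{(\gamma)}$ and $\varphi<1$, then by \cite{EV,KKM}
\begin{equation}\label{EV}
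P(W>t)\sim\frac{\lambda(1-\rho)}{\gamma(1-\varphi)^2}P(S>t).
\end{equation}

A general light tail has none of this regularity, and we then compare
tails after a local average. For $0<\eps<\gamma$ define
\begin{equation}\label{H}
H_\eps(Q,x)=\frac\eps2\int_\R e^{\gamma s-\eps|s|}P(Q>x+s)\dd s
=E\Psi_\eps(Q-x),
\end{equation}
where $\Psi_\eps(v)=\frac\eps2\int_{-\infty}^ve^{\gamma s-\eps|s|}\dd s$.
The width of the average does not grow with $x$. By (\ref{potter}) and
dominated convergence,
\begin{equation}\label{Hreg}
H_\eps(Q,x)\sim P(Q>x)\quad\text{as }x\to\infty,
\qquad\text{if }Q\in\cL^{(\gamma)}.
\end{equation}
Directly from the definition, for $v,c\in\R$,
\begin{equation}\label{shift}
e^{\gamma c-\eps|c|}\le\frac{\Psi_\eps(v+c)}{\Psi_\eps(v)}
\le e^{\gamma c+\eps|c|}.
\end{equation}
Thus $(\gamma-\eps)\Psi_\eps\le\Psi_\eps'\le(\gamma+\eps)\Psi_\eps$. Also
$\Psi_\eps'$ is locally Lipschitz, with
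$\Psi_\eps''\ge(\gamma-\eps)\Psi_\eps'$ a.e. Since
$\Psi_\eps(v)\le Ce^{(\gamma-\eps)v}$, we have $H_\eps(W,x)<\infty$.
Finally, $\Psi_\eps(v)$ is a multiple of $e^{(\gamma+\eps)v}$ for
$v\le0$. So for fixed $c$ and $x\ge c$,
\begin{equation}\label{negl}
\frac{H_\eps(W,x)}{\Psi_\eps(c-x)}
\ge E\bigl[e^{(\gamma+\eps)(W-c)};W\le x\bigr]\to\infty
\qquad\text{as }x\to\infty.
\end{equation}

\section{Main results}\label{s3}

The optimal constant is
\begin{equation}\label{K}
K=\frac\gamma\lambda e^{\lambda\kappa},\qquad\text{where}\quad
\kappa=E\int_0^S\gamma e^{\gamma z}\beta(z)\dd z
=\int_0^\infty E\bigl[e^{\gamma S(y)}-1\bigr]\dd y.
\end{equation}
The two expressions for $\kappa$ agree because $\beta$ is nonincreasing.
For known sizes, $\kappa=E[\beta_0(S)(e^{\gamma S}-1)]$. We will see in
Lemma \ref{Lboost} that
\begin{equation}\label{Kbd}
K\le\frac\gamma\lambda\Bigl(1+\frac{\lambda}{\varphi\gamma}\Bigr)^{\varphi}
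\le1+\frac\gamma\lambda,
\end{equation}
and that the second inequality is strict when $\varphi<1$.

\begin{theorem}[Tail optimality]\label{T1}
Assume only (\ref{light}) and $\rho<1$. Then
\begin{equation}\label{T1a}
\lim_{\eps\downarrow0}\limsup_{x\to\infty}
\Bigl|\frac{H_\eps(T_*,x)}{H_\eps(W,x)}-K\Bigr|=0
\end{equation}
and
\begin{equation}\label{T1b}
\liminf_{\eps\downarrow0}\,\liminf_{x\to\infty}\,\inf_\pi
\frac{H_\eps(T_\pi,x)}{H_\eps(W,x)}\ge K.
\end{equation}
In particular, every policy $\pi$ satisfies
\begin{equation}\label{T1c}
\limsup_{t\to\infty}\frac{P(T_\pi>t)}{P(W>t)}\ge K
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{P(T_\pi>t)}{P(T_*>t)}\ge1.
\end{equation}
\end{theorem}

The infimum in (\ref{T1b}) is taken before the limits, so the competing
policy may be chosen with knowledge of the level $x$. Under a mild
condition the averaging in (\ref{T1a}) can be removed.

\begin{theorem}[Exact asymptotics]\label{T2}
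Assume $W\in\cL^{(\gamma)}$. This holds at every load $\rho<1$ if
$S\in\cL^{(\alpha)}$ for some $\alpha>0$. It also holds if $\varphi=1$ and
$ESe^{\gamma S}<\infty$. Then, as $t\to\infty$,
\begin{equation}\label{T2a}
P(T_*>t)\sim KP(W>t),\qquad
P(W+S>t)\sim\Bigl(1+\frac\gamma\lambda\Bigr)P(W>t),
\end{equation}
and
\begin{equation}\label{T2b}
\lim_{A\to\infty}\lim_{t\to\infty}P(S>A\mid T_*>t)=1-\varphi.
\end{equation}
In particular, if $S\in\cS^{(\gamma)}$ and $\varphi<1$, then
\begin{equation}\label{T2c}
P(T_*>t)\sim\frac{(1-\rho)e^{\lambda\kappa}}{(1-\varphi)^2}P(S>t).
\end{equation}
\end{theorem}

Thus, when $W\in\cL^{(\gamma)}$, the minimum over all policies of the
tail constant $\limsup_tP(T_\pi>t)/P(W>t)$ is $K$. By (\ref{Kbd}), FCFS
never attains it when $\varphi<1$, even if nothing is known about
individual sizes.

In class I these statements recover, for the model of Section \ref{s2},
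the results of \cite{YS,HYS}. It is instructive to compare the constants.
Yu and Scully \cite[Section 3]{YS} show that in class I a boost $b(\ell)$
which depends only on the label, with $E[b(\ell)(e^{\gamma S}-1)]$ finite,
gives a response time $T$ with
\begin{equation}\label{YS}
P(T>t)\sim Ee^{\gamma(S-b(\ell))}
\exp\bigl(\lambda E[b(\ell)(e^{\gamma S}-1)]\bigr)P(W>t),
\end{equation}
with or without preemption. For known sizes and $b=\beta_0$, the constant
in (\ref{YS}) equals $\varphi K$. So that formula does not extend to
$\varphi<1$. The missing part $(1-\varphi)K$ is the contribution of the
very large jobs in (\ref{T2b}). Nor is preemption any longer immaterial.

Call a policy \emph{nonpreemptive} if a job, once started, is served at
unit rate until it leaves. Call it \emph{online} if its schedule up to
time $u$ is determined by the jobs which have arrived by $u$ and the
auxiliary randomness.

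\begin{theorem}[Necessity of preemption]\label{T3}
Assume that sizes are known, $S\in\cS^{(\gamma)}$ and $\varphi<1$. Then
there is a $\delta>0$ such that every nonpreemptive online policy $\pi$
satisfies
\[
\limsup_{t\to\infty}\frac{P(T_\pi>t)}{P(W>t)}\ge K+\delta.
\]
\end{theorem}

\begin{remark}
As in \cite{YS}, optimality here refers to the tail constant. Read
literally, the definition in \cite{BZ} would require $\liminf$ in place
of $\limsup$ in the second part of (\ref{T1c}). The two agree for every
competitor for which the ratio converges. For arbitrary competitors we
assert the $\liminf$ only in the averaged form (\ref{T1b}).
\end{remark}

\section{Properties of the boost}\label{s4}

Part (i) of the following lemma is used for the lower bound. Part (iv)
takes the place of the class I assumption: although $S$ may have no
exponential moment beyond $\gamma$, the part of a job whose boost exceeds
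a fixed positive level always has one.

\begin{lemma}\label{Lboost}
\textup{(i)} For a.e.\ $\ell$, every $A\in(0,\infty)$ and every
nondecreasing $m:(0,A]\to[0,\infty]$,
\[
E_\ell\bigl[m(S\wedge A)e^{\gamma(S\wedge A)}\bigr]
\ge E_\ell\int_0^{S\wedge A}\gamma\,m(z)e^{\gamma(z+\beta(z))}\dd z.
\]
\textup{(ii)} $Ee^{\gamma(S-B)}=M(\gamma)-1=\varphi\gamma/\lambda$.

\noindent
\textup{(iii)} The bounds (\ref{Kbd}) hold, the second strictly if
$\varphi<1$. In particular $\kappa<\infty$.

\noindent
\textup{(iv)} For each $\eta>0$ there is a $\theta_\eta>\gamma$ such that
\[
E\bigl[e^{\theta_\eta S(y)}-1\bigr]\le4E\bigl[e^{\gamma S(y)}-1\bigr]
\qquad\text{for all }y\ge\eta.
\]
\end{lemma}

\begin{proof}
(i) Let $0\le z<A$. Since $\hG\ge\Gamma$, with equality at $\bar\xi$,
\[
E_\ell[e^{\gamma S};S>z]=\Gamma(\bar\xi)-\Gamma(X(z))
\ge\int_z^\infty e^{\gamma\beta}\dd X.
\]
Since $\beta\ge0$,
\[
E_\ell[e^{\gamma S}-e^{\gamma(S\wedge A)}]=X(\infty)-X(A)
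\le\int_A^\infty e^{\gamma\beta}\dd X.
\]
Subtraction gives the claim for $m=\mathbf 1_{(z,A]}$. Passing to
$\mathbf 1_{[z,A]}$ can only increase the left side and does not change
the right side, and the case $m=\mathbf 1_{\{A\}}$ is trivial. For
general $m$, integrate over the level sets.

(ii) For $c>0$ the set $\{\xi\in(0,\bar\xi]:\hG'_-(\xi)\ge c\}$ has the
form $(0,\xi_c]$, possibly with $\xi_c=0$. The point $\xi_c$ cannot be
interior to an interval on which $\hG$ is affine, so
\begin{equation}\label{contact}
\hG(\xi_c)=\Gamma(\xi_c).
\end{equation}
Therefore $\hG'_-$ has the same distribution under the Stieltjes
measures $\mathrm{d}\Gamma$ and $\mathrm{d}\hG$. The first of these is the
image of $e^{\gamma s}P_\ell(S\in\mathrm{d}s)$ under $X$, and
$e^{\gamma B}=\hG'_-(X(S))$. Hence
\[
E_\ell e^{\gamma(S-B)}=\int\frac{\mathrm{d}\Gamma}{\hG'_-}
=\int\frac{\mathrm{d}\hG}{\hG'_-}=\bar\xi.
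\]
Now average over $\ell$.

(iii) The measure $P(\mathrm{d}\ell)\dd X(z)$ has mass $M(\gamma)-1$. The
integral of $e^{\gamma\beta}$ against it is $M(\gamma)$, and that of
$\beta$ is $\kappa$. Jensen's inequality gives
\[
\lambda\kappa\le\frac\lambda\gamma(M(\gamma)-1)
\log\frac{M(\gamma)}{M(\gamma)-1}
=\varphi\log\Bigl(1+\frac\lambda{\varphi\gamma}\Bigr).
\]
The last expression is strictly increasing in $\varphi$.

(iv) Fix $y\ge\eta$ and put $c=e^{\gamma y}$, $R=S(y)$. Then
$R=S\wedge z_c$, where $z_c\in[0,\bar s]$ solves $X(z_c)=\xi_c$. Let
$G_\ell(z)=\int_z^\infty\gamma e^{\gamma r}P_\ell(R>r)\dd r$. For $z<z_c$,
concavity and (\ref{contact}) give
\[
cG_\ell(z)=c\bigl(X(z_c)-X(z)\bigr)\le Y(z_c)-Y(z)
\le E_\ell[e^{\gamma R};R>z]=G_\ell(z)+e^{\gamma z}P_\ell(R>z).
\]
For $z\ge z_c$ the two outer members vanish. Averaging over $\ell$, we
find that $G=EG_\ell$ satisfies $G'\le-\nu G$ a.e., where
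$\nu=\gamma(c-1)\ge\gamma^2\eta$. Thus $G(z)\le G(0)e^{-\nu z}$. Take
$\theta_\eta=\gamma+\delta$ with $\delta=\min(\gamma,\gamma^2\eta/2)$. By
Fubini's theorem,
\[
E\bigl[e^{\theta_\eta R}-1\bigr]
=\frac{\theta_\eta}\gamma
\Bigl(G(0)+\delta\int_0^\infty e^{\delta z}G(z)\dd z\Bigr)\le4G(0),
\]
and $G(0)=E[e^{\gamma R}-1]$.
\end{proof}

\section{Proof of the tail asymptotics}\label{s5}

We split the input near the time $-B$, which is the last due date of the
tagged job. The jobs arriving earlier enter only through the workload.
Those arriving later enter through the work with which they overtake the
tagged job, which corresponds to the crossing work of \cite{YS}. For
$0\le\eta<x\le\infty$ let
\[
V(\eta,x)=\sum_{j:\ \eta<a_j+B<x}S_j(a_j+B),
\]
where the sum excludes the tagged job. Conditioning on $(\ell,S)$ shows
that $(\ell,S)$, $W(\eta-B)$ and $V(\eta,x)$ are independent, that
$W(\eta-B)$ has the law of $W$, and that
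\begin{equation}\label{Vmgf}
\log Ee^{\theta V(\eta,x)}
=\lambda\int_\eta^xE\bigl[e^{\theta S(y)}-1\bigr]\dd y,\qquad\theta>0.
\end{equation}
In particular $Ee^{\gamma V(0,\infty)}=e^{\lambda\kappa}$. For $\eta>0$,
Lemma \ref{Lboost}(iv) gives $Ee^{\theta_\eta V(\eta,\infty)}<\infty$.
This is why the upper bound below splits the input at $\eta-B$ and not at
$-B$: a very large job arriving just after $-B$ is then counted in the
workload.

\begin{lemma}\label{Lpath}
For $\eta,x\in(0,\infty)$, almost surely,
\begin{align}
T_*&\le\bigl(W(\eta-B)-B\bigr)^++S+\eta+V(\eta,\infty),\label{up}\\
T_*&\ge W(-B)+S-B+V(0,x)\qquad\text{on }\{W(-B)+S\ge x\}.\label{low}
\end{align}
\end{lemma}

\begin{proof}
Call work \emph{urgent} if its due date is at most $-B$. All the work of
the tagged job is urgent, so the server does urgent work at unit rate
throughout $[0,T_*)$. Put $r=\eta-B$. The other jobs arriving after $r$
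bring urgent work $V=V(\eta,\infty)$ in total.

If $r\ge0$, the workload at time $r$, tagged job included, is at most
$W(r)+S$. Hence $T_*\le r+W(r)+S+V$. The same bound holds if $r<0$ and
urgent work is present throughout $[r,0)$. In the remaining case there is
a time in $[r,0)$ with no urgent work present, and then $T_*\le S+V$.
Each of these bounds implies (\ref{up}).

For (\ref{low}), note that any work which arrives before $T_*$ with due
date $k<-B$ is finished by $T_*$. Otherwise only work with due date at
most some $k'<-B$ would be served just before $T_*$, whereas the due
dates of the tagged job tend to $-B$ as its age tends to $S$. Almost
surely no other job has a positive amount of work due exactly at $-B$,
since given the marks this excludes only countably many values of $a_j$.
All jobs arriving before $-B$ are entirely urgent, because $\beta\ge0$.
Counting the work done in $[-B,T_*]$ therefore gives
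\[
T_*+B\ge W(-B)+S+V(0,T_*+B).
\]
If $W(-B)+S\ge x$, then $T_*+B\ge x$, and (\ref{low}) follows.
\end{proof}

The averaged and the pointwise asymptotics can be proved together. Let
$\psi_n:\R\to[0,\infty)$ be nondecreasing and put $h_n(c)=E\psi_n(W+c)$.
We call $(\psi_n)$ a \emph{tail sequence} if
\begin{equation}\label{G1}
\psi_n(c)\to0\quad\text{and}\quad h_n(c)\to e^{\gamma c}
\qquad\text{for every }c\in\R,
\end{equation}
and if for each $\theta>\gamma$ there are $C$ and $n_0$ with
\begin{equation}\label{G2}
h_n(c)\le Ce^{\theta c}\qquad\text{for all }c\ge0,\ n\ge n_0.
\end{equation}

\begin{prop}\label{Pmain}
For every tail sequence and every $A\in(0,\infty)$,
\begin{gather*}
E\psi_n(W+S)\to1+\frac\gamma\lambda,\qquad E\psi_n(T_*)\to K,\\
E[\psi_n(T_*);S\le A]\to e^{\lambda\kappa}E[e^{\gamma(S-B)};S\le A].
\end{gather*}
\end{prop}

\begin{proof}
Let $g_n(c)=E\psi_n(W+S+c)$. For $c<c'$, integrate
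$\psi_n(v+c')-\psi_n(v+c)$ against the law (\ref{dens}). The result is
\[
\lambda\int_c^{c'}\bigl(g_n(v)-h_n(v)\bigr)\dd v
=h_n(c')-h_n(c)-(1-\rho)\bigl(\psi_n(c')-\psi_n(c)\bigr).
\]
By (\ref{G1}), it follows that
$\int_c^{c'}g_n\to(1+\gamma/\lambda)\int_c^{c'}e^{\gamma v}\dd v$. As $g_n$
and $h_n$ are nondecreasing, we obtain
\begin{equation}\label{gn}
g_n(c)\to\Bigl(1+\frac\gamma\lambda\Bigr)e^{\gamma c},\qquad
g_n(c)\le\Bigl(1+\frac1\lambda\Bigr)h_n(c+1).
\end{equation}
This proves the first assertion.

Next we separate ordinary tagged jobs from very large ones. Put
\[
p_A=E[e^{\gamma(S-B)};S\le A],\qquad
q_A=1+\frac\gamma\lambda-E[e^{\gamma S};S\le A].
\]
By Lemma \ref{Lboost}(ii), as $A\to\infty$,
\begin{equation}\label{pq}
p_A\uparrow\frac{\varphi\gamma}\lambda,\qquad
q_A\downarrow q=\frac{(1-\varphi)\gamma}\lambda.
\end{equation}
Take $W$ independent of $(\ell,S)$. Bounded convergence on $\{S\le A\}$,
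together with (\ref{gn}), gives for each $c\in\R$
\begin{align}
E[\psi_n(W+S-B+c);S\le A]&\to e^{\gamma c}p_A,\label{small}\\
E[\psi_n(W+S+c);S>A]&\to e^{\gamma c}q_A.\label{large}
\end{align}

For the upper bounds, use (\ref{up}) and condition on
$c=\eta+V(\eta,\infty)$. The quantity $\psi_n((W-B)^++S+c)$ is at most
$\psi_n(W+S+c)$. On $\{S\le A\}$ it is also at most
$\psi_n(W+S-B+c)+\psi_n(A+c)$. Its expectation is at most $g_n(c)$, which
for large $n$ is bounded by a multiple of $e^{\theta_\eta c}$, by
(\ref{G2}) and (\ref{gn}). This bound is integrable under the law of $c$.
Apply the reverse Fatou lemma, use
$Ee^{\gamma c}\le e^{\gamma\eta+\lambda\kappa}$, and let
$\eta\downarrow0$. We get
\begin{equation}\label{ub}
\limsup_nE[\psi_n(T_*);S\le A]\le e^{\lambda\kappa}p_A,\qquad
\limsup_nE[\psi_n(T_*);S>A]\le e^{\lambda\kappa}q_A.
\end{equation}

For the lower bounds, we first show that the boost of a very large job
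can be ignored. Let $c\ge0$, $\eta>0$ and $A'\ge A$. Then
\begin{align*}
E[\psi_n(W+S-B+c);S>A]\ge{}&E[\psi_n(W+S-\eta+c);S>A']\\
&-E[h_n(S+c);S>A',B\ge\eta].
\end{align*}
On $\{B\ge\eta\}$ we have $S=S(\eta)$. So for large $n$ the last term is
at most $Ce^{\theta_\eta c}E[e^{\theta_\eta S(\eta)};S(\eta)>A']$, which
tends to $0$ as $A'\to\infty$ by Lemma \ref{Lboost}(iv). Let
$n\to\infty$, then $A'\to\infty$, then $\eta\downarrow0$. By
(\ref{large}),
\begin{equation}\label{large2}
\liminf_nE[\psi_n(W+S-B+c);S>A]\ge e^{\gamma c}q.
\end{equation}
Now put $\widetilde V=V(0,x)\wedge x$. Whether or not $W(-B)+S\ge x$,
(\ref{low}) implies
\[
\psi_n(T_*)\ge\psi_n\bigl(W(-B)+S-B+\widetilde V\bigr)-\psi_n(2x).
\]
Condition on $\widetilde V$ and apply Fatou's lemma with (\ref{small})
and (\ref{large2}). Since
$Ee^{\gamma\widetilde V}\uparrow e^{\lambda\kappa}$ as $x\to\infty$,
\begin{equation}\label{lb}
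\liminf_nE[\psi_n(T_*);S\le A]\ge e^{\lambda\kappa}p_A,\qquad
\liminf_nE[\psi_n(T_*);S>A]\ge e^{\lambda\kappa}q.
\end{equation}
The remaining assertions follow from (\ref{pq}), (\ref{ub}) and
(\ref{lb}).
\end{proof}

\begin{proof}[Proof of (\ref{T1a})]
Suppose (\ref{T1a}) fails. Then there are $\delta>0$ and
$\eps_n\downarrow0$ such that, for each $n$, the ratio in (\ref{T1a})
differs from $K$ by more than $\delta$ at arbitrarily large $x$. By
(\ref{negl}) we may choose such a point $x_n$ so large that
\[
\psi_n(v)=\frac{\Psi_{\eps_n}(v-x_n)}{H_{\eps_n}(W,x_n)}
\]
satisfies $\psi_n(n)\le1/n$. By (\ref{shift}), $h_n(c)$ lies between
$e^{\gamma c-\eps_n|c|}$ and $e^{\gamma c+\eps_n|c|}$. So $(\psi_n)$ is a
tail sequence with $|E\psi_n(T_*)-K|>\delta$, contrary to Proposition
\ref{Pmain}.
\end{proof}

To complete Theorem \ref{T2} we must check its sufficient conditions. We
use the following case of Deny's theorem \cite{D}. Let $f$ be integrable,
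positive on $(0,\infty)$ and zero elsewhere. Then each nonnegative
locally integrable solution of $\chi=\chi*f$ on $\R$ is a.e.\ a mixture of
those exponentials $e^{-\theta s}$ for which
$\int e^{\theta r}f(r)\dd r=1$. If there is no such $\theta$, it vanishes
a.e.

\begin{lemma}\label{LW}
If $S\in\cL^{(\alpha)}$ for some $\alpha>0$, or if $\varphi=1$ and
$ESe^{\gamma S}<\infty$, then $W\in\cL^{(\gamma)}$.
\end{lemma}

\begin{proof}
In the second case $e^{\gamma t}P(W>t)$ has a positive finite limit, by
the Cram\'er--Lundberg theorem \cite[Chapter XIII]{A}. If
$S\in\cL^{(\alpha)}$, then $\alpha$ is the abscissa of $M$, so
$\gamma\le\alpha$. If $\gamma<\alpha$ we are in the second case. Assume
then that $S\in\cL^{(\gamma)}$.

Put $\zeta(t)=e^{\gamma t}P(W>t)$, and
$f(r)=\lambda e^{\gamma r}P(S>r)$ for $r>0$. Then $\int f=\varphi$, and
$f(r+s)/f(r)\to1$ as $r\to\infty$. By (\ref{ren}), $\zeta=\zeta*f$ on
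$[0,\infty)$, and also $P(W>t)\ge\lambda P(S>2)P(W>t-1)$ for $t\ge0$.
Given $t_n\to\infty$, the monotone functions $P(W>t_n+s)/P(W>t_n)$ are
therefore locally uniformly bounded. By Helly's theorem we may pass to a
subsequence along which $\zeta(t_n+s)/\zeta(t_n)\to\chi(s)$ for every $s$.
As $\chi(0)=1$, it suffices to prove that $\chi$ is constant.

For $A>|s|$ the equation for $\zeta$ gives
\[
D_A(s):=\lim_n\int_{-\infty}^{-A}\frac{\zeta(t_n+v)}{\zeta(t_n)}f(s-v)\dd v
=\chi(s)-\int_{-A}^s\chi(v)f(s-v)\dd v.
\]
As $A\to\infty$, $D_A(s)$ decreases to $\chi(s)-\chi*f(s)\ge0$. Since
$f(s-v)/f(-v)\to1$ as $v\to-\infty$, this limit does not depend on $s$.
Call it $D$, so that $\chi=\chi*f+D$. Iteration gives
$\chi\ge\sum_{k\ge0}D\varphi^k$. In particular $D=0$ if $\varphi=1$. In
all cases $\chi_0=\chi-\sum_{k\ge0}D\varphi^k$ is nonnegative and solves
$\chi_0=\chi_0*f$.

By (\ref{gamma}), $\int e^{\theta r}f(r)\dd r$ exceeds $1$ for $\theta>0$
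and is less than $1$ for $\theta<0$. Deny's theorem shows that $\chi_0$ is
a.e.\ constant. Since $\chi_0=\chi_0*f$, it is constant everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The sufficient conditions are Lemma \ref{LW}. If $W\in\cL^{(\gamma)}$ and
$t_n\to\infty$, then $\psi_n=\mathbf 1_{(t_n,\infty)}/P(W>t_n)$ is a tail
sequence, by (\ref{potter}). Proposition \ref{Pmain} gives (\ref{T2a}),
and also $P(S\le A\mid T_*>t)\to\lambda p_A/\gamma$. Now (\ref{T2b})
follows from (\ref{pq}), and (\ref{T2c}) from (\ref{EV}).
\end{proof}

\section{Proof of optimality}\label{s6}

The argument has two steps. We first spread the cost of a job over its
individual units of work, as in the fractional relaxations of
deterministic scheduling \cite{DW}. The cost then becomes a convex
function of the lateness of work. We bound it using the principle which
makes earliest-deadline-first optimal for such costs; compare Moyal
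\cite{Mo}. The weight $\Psi_\eps$ grows slightly faster than
$e^{\gamma v}$ below the level of interest, and by (\ref{negl}) this
makes ordinary delays negligible. Weights with a similar purpose appear
in Foss and Korshunov \cite{FK}.

Throughout this section fix a policy $\pi$, numbers $A>0$,
$\eps\in(0,\gamma)$ and $x$, and write
\[
\psi(v)=\Psi_\eps(v-x),\qquad
b(z)=b(\ell,z)=(\beta(\ell,z)\wedge A)\mathbf 1_{\{z\le A\}}.
\]

\begin{lemma}\label{Lspread}
We have
\[
E\psi(T_\pi)\ge(\gamma-\eps)e^{-2\eps A}
E\int_0^S\psi\bigl(\sigma(z)+b(z)\bigr)\dd z.
\]
\end{lemma}

\begin{proof}
Given $(\ell,\omega)$, the function $\sigma$ is fixed and $S$ has law
$P_\ell$. Since $\sigma(z)-z$ is nondecreasing, so is
$m(z)=\psi(\sigma(z))e^{-(\gamma-\eps)z}$, by (\ref{shift}). Lemma
\ref{Lboost}(i) yields
\begin{equation}\label{first}
E\psi(\sigma(S\wedge A))\ge\gamma e^{-\eps A}
E\int_0^{S\wedge A}\psi(\sigma(z))e^{\gamma b(z)}\dd z.
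\end{equation}
The work beyond age $A$ is treated pathwise. Where it is finite,
$\psi\circ\sigma$ is nondecreasing with derivative at least
$(\gamma-\eps)\psi\circ\sigma$ a.e. Hence
\[
\psi(\sigma(S))\ge\psi(\sigma(S\wedge A))
+(\gamma-\eps)\int_{S\wedge A}^S\psi(\sigma(z))\dd z,
\]
and this is trivially true if $\sigma(S)=\infty$. Take expectations, insert
(\ref{first}), and use
$\psi(\sigma+b)\le e^{\eps A}e^{\gamma b}\psi(\sigma)$ together with
$b(z)=0$ for $z>A$.
\end{proof}

Now consider the stationary system run by $\pi$, with no job added. For
the purpose of accounting only, give the work of job $j$ at age $z$ the
due date $a_j-b(\ell_j,z)$. For $k\in\R$ and $v\ge0$, let $U(k,v)$ be the
amount of work due by time $k$ which has not been done by time $k+v$.
Let $V_A(k)$ be the amount of work due by $k$ which arrives after $k$,
and set
\[
Z(k)=W(k)+V_A(k),\qquad\Delta(k,v)=U(k,v)-(Z(k)-v)^+.
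\]
The two terms of $Z(k)$ are independent, and $EZ(0)<\infty$. As in
(\ref{Vmgf}) and (\ref{K}),
\begin{equation}\label{VA}
\log Ee^{\gamma V_A(0)}=\lambda E\int_0^S\gamma e^{\gamma z}b(z)\dd z
\ \uparrow\ \lambda\kappa\qquad\text{as }A\to\infty.
\end{equation}

\begin{lemma}\label{Llate}
For every $v\ge0$ we have $\Delta(k,v)\ge0$, and
\[
\lambda E\int_0^S\bigl(\sigma(z)+b(z)-v\bigr)^+\dd z
=E(Z(0)-v)^++E\Delta(0,v).
\]
\end{lemma}

\begin{proof}
At time $k$ the system holds at least $W(k)$ units of work. All of it is
due by $k$, because $b\ge0$. Later arrivals add $V_A(k)$ to the work due
by $k$, and at most $v$ units are done in $(k,k+v]$. Thus
$\Delta(k,v)\ge0$.

The work at age $z$ of a job arriving at time $a$ is counted in $U(0,v)$
exactly when $v-\sigma(z)<a\le b(z)$, with $\sigma$ and $b$ those of that
job. The set of such $a$ has length $(\sigma(z)+b(z)-v)^+$. By
stationarity and the Campbell--Mecke formula, the left side of the stated
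identity is $EU(0,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only (\ref{T1b}) and (\ref{T1c}) remain. For $y\ge0$,
\[
\int_0^\infty\psi''(v)(y-v)^+\dd v=\psi(y)-\psi(0)-\psi'(0)y\le\psi(y).
\]
Integrate the identity of Lemma \ref{Llate} against $\psi''(v)\dd v$ and
combine it with Lemma \ref{Lspread}. Use $\psi'(0)\le2\gamma\psi(0)$, and
$E\psi(Z(0))\ge Ee^{(\gamma-\eps)V_A(0)}E\psi(W)$, which follows from
(\ref{shift}). With $C_A=1+2\gamma EZ(0)$ we obtain
\begin{equation}\label{master}
\begin{split}
H_\eps(T_\pi,x)\ge\frac{\gamma-\eps}\lambda e^{-2\eps A}
\Bigl[&Ee^{(\gamma-\eps)V_A(0)}H_\eps(W,x)-C_A\Psi_\eps(-x)\\
&+\int_0^\infty\Psi_\eps''(v-x)\,E\Delta(0,v)\dd v\Bigr].
\end{split}
\end{equation}
The integral is nonnegative, and nothing else on the right depends on
$\pi$. Discard it, divide by $H_\eps(W,x)$, and let $x\to\infty$ using
(\ref{negl}). Then let $\eps\downarrow0$, and finally $A\to\infty$ using
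(\ref{VA}). This proves (\ref{T1b}).

If $P(T_\pi>t)\le cP(Q>t)$ for all $t\ge t_0$, then (\ref{H}) gives
\begin{equation}\label{abel}
H_\eps(T_\pi,x)\le cH_\eps(Q,x)+\Psi_\eps(t_0-x).
\end{equation}
The last term is $o(H_\eps(W,x))$ by (\ref{negl}). For $Q=W$,
(\ref{T1b}) now forces $c\ge K$. For $Q=T_*$, (\ref{T1a}) and (\ref{T1b})
force $c\ge1$. This proves (\ref{T1c}).
\end{proof}

\section{Nonpreemptive policies}\label{s7}

The integral discarded from (\ref{master}) measures the loss incurred by
a policy. A nonpreemptive online policy cannot avoid a loss when a very
large job arrives. If it postpones the job it wastes capacity, and if it
starts the job it may block a short one which has yet to arrive.

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $s_0>0$ with $p=P(s_0\le S\le2s_0)>0$, and call a job \emph{short}
if its size lies in $[s_0,2s_0]$. Put
\[
\tau=\beta_0(2s_0)/3,\qquad p_1=1-e^{-\lambda p\tau}.
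\]
Take $A\ge\max(2s_0,3\tau)$. Then $b\ge3\tau$ on all the work of a short
job. Choose $v_0\ge3\tau$ so that $P(\tau+A+AN>v_0)\le p_1/2$ when $N$ is
Poisson with mean $\lambda A$. We claim that
\begin{equation}\label{slack}
E\Delta(0,v)\ge c_0P(S>v+2\tau),\qquad v\ge v_0,
\end{equation}
where $c_0=\lambda(1-\rho)e^{-\lambda\tau}\tau\min(\tau,s_0p_1/2)$. Note
that $c_0$ depends on neither $A$ nor $\pi$.

Fix $v\ge v_0$. Call a job arriving at time $a$ a \emph{giant} if its size
exceeds $v+2\tau$, $W(a-)=0$, and no other job arrives in $(a,a+\tau]$.
Giants arrive at rate $\lambda(1-\rho)e^{-\lambda\tau}P(S>v+2\tau)$. After
a giant arrives $W$ stays positive for longer than $3\tau$, so the
intervals $(a-\tau,a+2\tau)$ of distinct giants are disjoint. By the
Campbell--Mecke formula and $\Delta\ge0$, it is enough to show that, given
a giant of size $s$ at time $0$,
\begin{equation}\label{giant}
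E\int_{-\tau}^{2\tau}\Delta(k,v)\dd k\ge\tau\min(\tau,s_0p_1/2).
\end{equation}
Here $W(\cdot)$ includes the giant. We condition on the input up to time
$\tau$ and the auxiliary randomness. As $\pi$ is online, these determine
which of the following two cases occurs.

Suppose the giant receives no service in $[0,\tau]$. Let
$k\in(\tau,2\tau)$, and let $I$ be the work arriving in $(\tau,k]$. Then
$W(k)=s-k+I>v$, while the work in the system at time $k$ is at least
$s-(k-\tau)+I=W(k)+\tau$. The count in the proof of Lemma \ref{Llate} gives
$\Delta(k,v)\ge\tau$.

Suppose instead that the giant is started before time $\tau$. It then
holds the server throughout $[\tau,s]$. Let $N'$ be the number of
arrivals in $(\tau,A]$. With conditional probability at least $p_1/2$, a
short job arrives in $(\tau,2\tau]$ and $\tau+A+AN'\le v_0$. On this event
let $k\in(-\tau,0)$. The short job is due by $2\tau-3\tau<k$, and it has
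received no service at time $k+v<s$. So $U(k,v)\ge s_0$. On the other
hand, since $W(0-)=0$, the sum of $W(k)$ and the work arriving in $(k,0)$
is at most $\tau$. Each job contributes at most $A$ to $V_A(k)$, and jobs
arriving after $A$ contribute nothing. Hence $Z(k)\le\tau+A+AN'\le v$, and
$\Delta(k,v)\ge s_0$.

This proves (\ref{giant}) and so (\ref{slack}). Consequently the integral
in (\ref{master}) is at least
\[
c_0(\gamma-\eps)\bigl[H_\eps(S,x+2\tau)-\Psi_\eps(v_0-x)\bigr].
\]
By (\ref{EV}) and (\ref{Hreg}), as $x\to\infty$,
\[
\frac{H_\eps(S,x+2\tau)}{H_\eps(W,x)}\to
c_1=e^{-2\gamma\tau}\frac{\gamma(1-\varphi)^2}{\lambda(1-\rho)}>0.
\]
Taking limits in (\ref{master}) as before, we obtain (\ref{T1b}) for
nonpreemptive online policies with $K+\gamma^2c_0c_1/\lambda$ in place of
$K$. The theorem follows from (\ref{abel}) with $Q=W$.
\end{proof}

The method of Section \ref{s6} also applies to nonpreemptive scheduling
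with partial information. For that setting Yu and Scully \cite{YS}
proposed the boost
\[
\beta_1(\ell)=\frac1\gamma\log
\frac{E_\ell e^{\gamma S}}{E_\ell e^{\gamma S}-1},
\]
and proved that in class I it is the best boost depending only on the
label. They left open the comparison with other policies; see also
\cite{HYS} and the discussion in Charlet and Van Houdt \cite{CV}.

\begin{prop}\label{Pnp}
Assume (\ref{light}). Every nonpreemptive policy $\pi$ satisfies
\[
\limsup_{t\to\infty}\frac{P(T_\pi>t)}{P(W>t)}\ge
K_1=\frac\gamma\lambda
\exp\bigl(\lambda E[\beta_1(\ell)(e^{\gamma S}-1)]\bigr).
\]
In class I the nonpreemptive policy with boost $\beta_1$ attains this
bound.
\end{prop}

\begin{proof}
Define $b$ as in Section \ref{s6}, with $\beta_1(\ell)$ in place of
$\beta(\ell,z)$. For a nonpreemptive policy $\sigma(z)=\sigma(0+)+z$ for
$z\le S$, and $\sigma(0+)$ is a function of $(\ell,\omega)$. By
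(\ref{shift}), for $z\le S\wedge A$ the value $\psi(\sigma(z))$ is within a
factor $e^{\eps A}$ of $\psi(\sigma(0+))e^{\gamma z}$. Since $u/(u-1)$
decreases on $(1,\infty)$,
\[
E_\ell e^{\gamma(S\wedge A)}
\ge e^{\gamma\beta_1(\ell)}E_\ell\int_0^{S\wedge A}\gamma e^{\gamma z}\dd z.
\]
So (\ref{first}) holds with $e^{-2\eps A}$ in place of $e^{-\eps A}$. This
was the only use of the particular form of $\beta$ in Section \ref{s6}.
The rest of that argument gives the lower bound, with $\kappa$ replaced by
$E[\beta_1(\ell)(e^{\gamma S}-1)]$. This expectation is finite, by the
argument for Lemma \ref{Lboost}(iii). In class I we have
$Ee^{\gamma(S-\beta_1(\ell))}=M(\gamma)-1=\gamma/\lambda$, and the last
assertion follows from (\ref{YS}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} Abate, J., Choudhury, G. L. and Whitt, W. (1994).
Waiting-time tail probabilities in queues with long-tail service-time
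distributions. \emph{Queueing Syst.} \textbf{16} 311--338.

\bibitem{AW} Abate, J. and Whitt, W. (1997). Asymptotics for M/G/1
low-priority waiting-time tail probabilities. \emph{Queueing Syst.}
\textbf{25} 173--233.

\bibitem{A} Asmussen, S. (2003). \emph{Applied Probability and Queues},
2nd ed. Springer, New York.

\bibitem{BGT} Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987).
\emph{Regular Variation}. Cambridge Univ. Press.

\bibitem{BZ} Boxma, O. and Zwart, B. (2007). Tails in scheduling.
\emph{ACM SIGMETRICS Perform. Eval. Rev.} \textbf{34}(4) 13--20.

\bibitem{CV} Charlet, N. and Van Houdt, B. (2026). $\gamma$-CounterBoost:
Optimizing response time tails using job type information only.
arXiv:2606.02311.

\bibitem{D} Deny, J. (1960). Sur l'\'equation de convolution
$\mu=\mu*\sigma$. \emph{S\'eminaire Brelot--Choquet--Deny. Th\'eorie du
Potentiel} \textbf{4}, Expos\'e 5.

\bibitem{DW} Dyer, M. E. and Wolsey, L. A. (1990). Formulating the single
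machine sequencing problem with release dates as a mixed integer program.
\emph{Discrete Appl. Math.} \textbf{26} 255--270.

\bibitem{EV} Embrechts, P. and Veraverbeke, N. (1982). Estimates for the
probability of ruin with special emphasis on the possibility of large
claims. \emph{Insurance Math. Econom.} \textbf{1} 55--72.

\bibitem{FK} Foss, S. and Korshunov, D. (2007). Lower limits and
equivalences for convolution tails. \emph{Ann. Probab.} \textbf{35}
366--383.

\bibitem{GM} Griffin, P. S. and Maller, R. A. (2012). Path decomposition
of ruinous behavior for a general L\'evy insurance risk process.
\emph{Ann. Appl. Probab.} \textbf{22} 1411--1449.

\bibitem{GYSH} Grosof, I., Yang, K., Scully, Z. and Harchol-Balter, M.
(2021). Nudge: Stochastically improving upon FCFS. \emph{Proc. ACM Meas.
Anal. Comput. Syst.} \textbf{5}(2). arXiv:2106.01492.

\bibitem{HYS} Harlev, A., Yu, G. and Scully, Z. (2025). A Gittins policy
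for optimizing tail latency. \emph{Proc. ACM Meas. Anal. Comput. Syst.}
\textbf{9}(2). doi:10.1145/3727109.

\bibitem{KKM} Kl\"uppelberg, C., Kyprianou, A. E. and Maller, R. A.
(2004). Ruin probabilities and overshoots for general L\'evy insurance
risk processes. \emph{Ann. Appl. Probab.} \textbf{14} 1766--1801.

\bibitem{Mo} Moyal, P. (2008). Convex comparison of service disciplines
in real time queues. \emph{Oper. Res. Lett.} \textbf{36} 496--499.

\bibitem{SR} Stolyar, A. L. and Ramanan, K. (2001). Largest weighted
delay first scheduling: Large deviations and optimality. \emph{Ann. Appl.
Probab.} \textbf{11} 1--48.

\bibitem{We} Weber, R. (1992). On the Gittins index for multiarmed
bandits. \emph{Ann. Appl. Probab.} \textbf{2} 1024--1033.

\bibitem{WZ} Wierman, A. and Zwart, B. (2012). Is tail-optimal scheduling
possible? \emph{Oper. Res.} \textbf{60} 1249--1257.

\bibitem{YS} Yu, G. and Scully, Z. (2024). Strongly tail-optimal
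scheduling in the light-tailed M/G/1. \emph{Proc. ACM Meas. Anal. Comput.
Syst.} \textbf{8}(2), Article 27. arXiv:2404.08826.

\end{thebibliography}
\end{document}
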